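# Minimum spanning trees under explorable uncertainty: a (1 + 1/√e)-competitive algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each edge weight of a graph lies in a known interval and can be queried at a cost. The goal is to certify a minimum spanning tree cheaply. Since 2015, the best known randomized competitive ratio has been 1 + 1/√2 ≈ 1.7071, even for unit costs. We give a polynomial-time algorithm with ratio 1 + 1/√e ≈ 1.6065 for all matroids and arbitrary query costs. We also show that the randomized competitive ratio of sorting and of hypergraph orientation with arbitrary costs is exactly 3/2.

## 1. Introduction

Let M be a matroid on E, given by an independence oracle. Each element e has a cost c_e > 0 and a weight w_e in a known set I_e. This set is either a singleton or an open interval (L_e, U_e). Querying e reveals w_e.

A set Q is a *certificate* if some basis has minimum weight for every weight vector in ∏ I_e that agrees with w on Q. Let OPT be the minimum cost of a certificate. An adaptive algorithm is *r-competitive* if, for every fixed w, it always queries a certificate and has expected cost at most r·OPT. Graphic matroids give the minimum spanning tree (MST) problem.

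### Previous results

- Erlebach, Hoffmann, Krizanc, Mihalák and Raman [1] showed that the optimal deterministic ratio for MST is 2.
- Megow, Meißner and Skutella [2] gave a randomized algorithm with ratio 1 + 1/√2, also for matroids and arbitrary costs. The best known randomized lower bound is 3/2; see [2].
- Mathwieser and Çela [3] achieved 3/2 on cactus graphs.
- Ghasemi Nezhad [4] obtained 1 + √(k/(2k+2)) when each block has at most k uncertain non-tree edges, and 3/2 for k = 2 with unit costs. That paper, from November 2026, records 1 + 1/√2 as the best general bound.

### New results

**Theorem 1.** There is a polynomial-time randomized (1 + 1/√e)-competitive algorithm for minimum-weight matroid basis under explorable uncertainty with arbitrary query costs.

Thus 1 + 1/√2 is not optimal for MST. Theorem 1 also improves the bound of [4] for every k ≥ 3. It removes about half of the gap to 3/2. **We do not determine the exact ratio for MST.**

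We do determine the exact ratio for two related problems. In *hypergraph orientation*, vertices have uncertain weights, and we must certify a minimum-weight vertex of every hyperedge. *Sorting* is the case of a complete graph.

**Theorem 2.** The randomized competitive ratio of hypergraph orientation and of sorting, with arbitrary costs, is exactly 3/2. For sorting it is attained in polynomial time.

For sorting, Halldórsson and de Lima [5] obtained 3/2 for unit costs and 1.7698 for arbitrary costs. For hypergraph orientation, Bampis et al. [6] obtained about 1.618 in the easier model of independent weights with known distributions.

### Approach and credit

We build on the learning-augmented MST algorithm of Erlebach, de Lima, Megow and Schlöter [7]. They query a minimum vertex cover of a predicted bipartite graph, which goes back to [8]. They order the queries so that the predicted edges they use are true *witness pairs*, meaning pairs met by every certificate. When the graph changes, they repair the dual matching by augmenting paths.

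We apply this idea without a predictor, using an optimistic guess for every unknown weight. The main new ingredient is a single witness graph H that depends only on the instance and on w, and is invariant under matroid duality. It can be explored from either side. Both explorations can therefore be charged against one decomposition of H, and choosing the side at random gives the improvement.

## 2. Preliminaries

We write cl for matroid closure and c(X) for the total cost of X. For a total order on E, the *greedy basis* consists of the elements not spanned by their predecessors. Its complement is the greedy basis of the dual matroid M* for the reverse order. We use the following fact repeatedly:

(∗) If a ∈ Z, a ∉ cl(Z − a), and J is a basis of Z, then a ∈ J and cl(J − a) = cl(Z − a).

**Ties.** Order the symbols L_e, w_e, U_e by numerical value. Among equal values, put upper limits first, then weights, then lower limits. Break remaining ties by a fixed numbering of E. Call this strict total order ≺.

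An element is *known* if it has been queried or I_e is a singleton. Given a query set Q, put lo_Q(e) = hi_Q(e) = w_e for known e. Otherwise put lo_Q(e) = L_e and hi_Q(e) = U_e.

**Certificates.** By the exchange criterion for minimum bases, Q certifies a basis T if and only if

hi_Q(e) ≤ lo_Q(g) whenever e ∈ T, g ∉ T and T − e + g is a basis. (1)

Fix an optimal certificate O for the analysis. If e ∉ O has an open interval, then one of the following holds:

e ∈ cl{g : hi_O(g) ≺ L_e}, (2)

e ∉ cl{g ≠ e : lo_O(g) ≺ U_e}. (3)

Indeed, let O certify T. If e ∉ T, its fundamental circuit gives (2). If e ∈ T, then (1) shows that the set in (3) lies in cl(T − e).

**Preprocessing** (following [2]). Let B_lo and B_hi be the greedy bases for lo_Q and hi_Q. A known element of B_lo also belongs to B_hi, because its predecessors under hi_Q are predecessors under lo_Q.

We have lo_Q ⪯ w ⪯ hi_O and lo_O ⪯ w ⪯ hi_Q. Hence an unknown element of B_lo cannot satisfy (2), and an unknown element outside B_hi cannot satisfy (3). So every element of B_lo ∖ B_hi is unknown and belongs to O. Query such elements and recompute until B_lo = B_hi.

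Fix this common basis B. Let A be the set of elements of B that are unknown at this point, and F the set of unknown elements outside B. These sets also stay fixed. We have shown:

**Every f ∈ F ∖ O satisfies (2), and every a ∈ A ∖ O satisfies (3).**

**Closed query sets.** For any later query set Q, define *optimistic weights* v by

- v_e = w_e for known e;
- v_a = −∞ for unknown a ∈ A;
- v_f = +∞ for unknown f ∈ F.

Put X(x) = {e : v_e ≺ x}. Call Q *closed* if

- **(C1)** f ∈ cl X(L_f) for every unknown f ∈ F, and
- **(C2)** a ∉ cl(X(U_a) − a) for every unknown a ∈ A.

**Duality.** Replace M by M* and B by E ∖ B, negate all weights and intervals, and reverse ≺. This preserves certificates and exchanges A with F. It also exchanges (C1) with (C2). Indeed, for a ∈ X, we have a ∉ cl(X − a) exactly when E ∖ X spans a in M*.

**Lemma 3.** If Q is not closed, we can find an unknown element of O in polynomial time.

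*Proof.* By duality, assume (C1) fails. Choose a violating f with ≺-smallest L_f. Consider any g with w_g ≺ L_f. Either g ∈ X(L_f), or g is an unknown element of F. In the second case L_g ≺ L_f, so g ∈ cl X(L_g) ⊆ cl X(L_f).

Therefore f ∉ cl{g : w_g ≺ L_f}. So f violates (2), and f ∈ O. ∎

To *close* Q means to query elements supplied by Lemma 3 until Q is closed.

## 3. A witness graph that can be explored from either side

Let u be either w or the optimistic weights v of some query set. For a ∈ A and f ∈ F with L_f ≺ U_a, run the greedy algorithm on the following sequence.

1. The elements e ∈ B with u_e ≺ U_a, in any order.
2. The elements e ∉ B with u_e ≺ L_f, in increasing order of u.
3. The remaining elements of B, in increasing order of u.

Call the result T_u(a,f). It is a basis, because all of B is scanned. It contains every stage-1 element, including a. It does not contain f, which is never scanned.

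Let Z_u(a,f) be the set scanned in stages 1 and 2. Then T_u(a,f) ∩ Z_u(a,f) is a basis of Z_u(a,f), and

{e : u_e ≺ L_f} ⊆ Z_u(a,f) ⊆ {e : u_e ≺ U_a}. (4)

**Definition.** The bipartite graph H_u on A ∪ F has an edge af if L_f ≺ U_a and T_u(a,f) − a + f is a basis. The *witness graph* is H = H_w.

The graph H does not depend on any query made after preprocessing. The algorithm does not know H, but it can compute H_v.

The definition is self-dual. To see this, modify u by assigning −∞ to {e ∈ B : u_e ≺ U_a} and +∞ to {e ∉ B : u_e ≻ L_f}. Then T_u(a,f) is the greedy basis for the modified weights, however ties at ±∞ are broken. Duality exchanges these two sets, so it replaces T_u(a,f) by its complement. Hence it preserves H_u.

**Lemma 4.** O contains an endpoint of every edge of H.

*Proof.* Suppose a, f ∉ O and L_f ≺ U_a. Put Z = Z_w(a,f) and T = T_w(a,f).

By (3) and (4), a ∉ cl(Z − a). Since hi_O(a) = U_a ≻ L_f, statements (2) and (4) give f ∈ cl(Z − a). By (∗), f ∈ cl(T − a). So af is not an edge. ∎

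The *list* of f ∈ F consists of its neighbours in decreasing ≺-order of upper limit. The list of a ∈ A consists of its neighbours in increasing ≺-order of lower limit.

**Lemma 5 (visibility).** Let Q be closed. For every vertex, known or not, its lists in H_v and H agree up to and including the first unknown entry of the H_v-list. If there is no such entry, the lists are equal.

*Proof.* By duality it suffices to consider f ∈ F. Let a ∈ A satisfy L_f ≺ U_a, and assume that

f has no unknown H_v-neighbour a′ with U_{a′} ≻ U_a. (5)

We must show that af ∈ H if and only if af ∈ H_v.

Let D be the fundamental circuit of f in T_v(a,f). We prove D − f ⊆ T_w(a,f). Then D is also the fundamental circuit of f in T_w(a,f), and in both graphs af is an edge exactly when a ∈ D.

*Known elements.* Let e ∈ D − f be known. It has the same stage in the w-scan and the v-scan. If this is stage 1, then e ∈ T_w(a,f).

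Otherwise, we claim that every predecessor g of e in the w-scan is spanned by the predecessors of e in the v-scan.

- If g is known, it also precedes e in the v-scan.
- If g is an unknown element of A, it is in stage 1 of the v-scan.
- If g is an unknown element of F, it is in stage 2 of the w-scan. Hence L_g ≺ w_g ≺ L_f and w_g ≺ w_e. All of X(L_g) therefore precedes e in the v-scan, and X(L_g) spans g by (C1).

This proves the claim. Since the v-scan accepts e, so does the w-scan.

*Unknown elements.* The v-scan contains no unknown element of F. So let a′ ∈ D ∩ A be unknown. If U_{a′} ⪯ U_a, then a′ is in stage 1 of the w-scan, as required.

Suppose instead that U_{a′} ≻ U_a. Put T = T_v(a,f), T′ = T_v(a′,f) and Z′ = Z_v(a′,f). The scans defining T and T′ both begin with the set Z′, possibly in different orders. They then continue with the same sequence. So T ∩ Z′ and T′ ∩ Z′ are bases of Z′, and T ∖ Z′ = T′ ∖ Z′.

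By (4) and (C2), a′ ∉ cl(Z′ − a′). Thus (∗) gives cl(T − a′) = cl(T′ − a′). Since a′ ∈ D, this closure does not contain f. Hence a′f ∈ H_v, contradicting (5). ∎

**Lemma 6.** A closed set Q that contains an endpoint of every edge of H is a certificate.

*Proof.* Put p_e = w_e for known e, p_a = U_a for unknown a ∈ A, and p_f = L_f for unknown f ∈ F. Let T be the greedy basis for p.

Let f ∈ F be unknown. All its H-neighbours are known, so by Lemma 5 all its H_v-neighbours are known. By (C1), there is a circuit D with f ∈ D ⊆ X(L_f) + f.

Suppose D contains an unknown a ∈ A with U_a ≻ L_f. Put Z = Z_v(a,f), which contains D − f by (4). The fundamental circuit of f in T_v(a,f) then lies in Z + f. It avoids a, because af ∉ H_v. Hence f ∈ cl(Z − a), and so a ∈ cl(D − a) ⊆ cl(Z − a). This contradicts (C2).

Therefore all of D − f precedes f under p. So T contains no unknown element of F.

Now let a ∈ A be unknown. The elements of T that precede a lie in X(U_a) − a. By (C2) they do not span a, so a ∈ T.

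Thus p equals hi_Q on T and lo_Q outside T. Since T is a minimum basis for p, condition (1) holds. ∎

## 4. The algorithm

For closed Q, the *visible neighbours* of a vertex are the entries of its H-list up to and including the first unknown one. If all entries are known, all are visible. By Lemma 5, the algorithm can compute the visible neighbours.

**Explore(A, t)**, for a parameter t > 0:

1. Close Q.
2. Let G ⊆ H join each f ∈ F, known or not, to its visible neighbours.
3. Find S ⊆ F maximizing t·c(S) − c(N_G(S)). Queried elements keep their original costs here.
4. If N_G(S) has unknown elements, query them and return to step 1.
5. Query the unknown elements of F ∖ S, close Q, and stop.

**Explore(F, t)** is the same procedure with A and F exchanged.

**Main algorithm.** Preprocess. Draw ξ uniformly from [0,1] and set

t = exp(√ξ − 1/2).

Using an independent fair coin, run Explore(A,t) or Explore(F,t).

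**Correctness.** At step 5, every visible neighbour of S is known. The lists of all vertices in S are therefore completely visible, and

N_H(S) = N_G(S) ⊆ Q. (6)

After step 5, Q is closed and covers H. By Lemma 6 it is a certificate.

**Running time.** Every return to step 1 follows a new query. Each round needs polynomially many greedy computations, and step 3 is a minimum cut computation. We treat t as a real number. If finite precision is required, Proposition 9 below shows that rounding t up by a factor of at most 1 + ε adds at most ε to the ratio.

## 5. Analysis

Preprocessing and closing query only elements of O. It remains to bound the *waste*, the total cost of queried elements outside O. Write N for N_H.

The first lemma uses augmenting paths as in [7].

**Lemma 7.** Let W be the set queried in step 4 during Explore(A,t). Every Y ⊆ W satisfies c(Y) ≤ t·c(N(Y)).

*Proof.* Give each a ∈ A capacity c_a and each f ∈ F capacity t·c_f. A fractional matching assigns nonnegative values to edges so that each vertex has load at most its capacity.

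In each round, step 3 makes N_G(S) ∪ (F ∖ S) a minimum-capacity vertex cover of G. By the weighted Kőnig–Egerváry theorem, every maximum fractional matching of G saturates every vertex of this cover.

The graph G only gains edges between rounds. We can therefore obtain a maximum fractional matching for each round from the previous one by shortest augmenting paths. Augmentation never decreases the load of a vertex. The final matching thus saturates all of W. It uses only edges of H, so the inequality follows. ∎

Next we need the classical density decomposition of a bipartite graph; see [9, 10]. We include a proof.

**Lemma 8.** There is a function ρ : A ∪ F → [0,∞), positive exactly on the non-isolated vertices of H, with two properties.

(i) ρ(a)ρ(f) ≥ 1 for every edge af.

(ii) If Y lies on one side and ρ = r > 0 on Y, then r·c(Y) ≤ c({x ∈ N(Y) : ρ(x) = 1/r}).

*Proof.* Let each non-isolated a ∈ A distribute an amount c_a among its neighbours. Choose the distribution to minimize Σ_f ℓ_f²/c_f, where ℓ_f is the total received by f.

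Put s(f) = ℓ_f/c_f. For non-isolated a, put s(a) = min_{f ∈ N(a)} s(f). By optimality, a sends a positive amount only to neighbours f with s(f) = s(a). In particular s(a) > 0.

Set ρ(f) = s(f) and ρ(a) = 1/s(a), with ρ(a) = 0 for isolated a. Property (i) is immediate.

For (ii), a set Y ⊆ F receives r·c(Y), all of it from neighbours with ρ = 1/r. A set Y ⊆ A sends c(Y) to neighbours with ρ = 1/r, and each such neighbour f receives c_f/r in total. ∎

Properties (i) and (ii) are symmetric in A and F. Fix one such ρ. It depends on neither t nor the coin.

Summing (ii) over the values of ρ gives two inequalities. Let Y be a set of non-isolated vertices on one side, and let

Y′ = {x ∈ N(Y) : ρ(x) = 1/ρ(y) for some y ∈ Y}.

Then

Σ_{y ∈ Y} ρ(y)c_y ≤ c(N(Y)), (7)

c(Y) ≤ Σ_{x ∈ Y′} ρ(x)c_x. (8)

Inequality (7) also holds if Y contains isolated vertices, since they have ρ = 0.

**Proposition 9.** The waste of Explore(A,t) is at most

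Σ_{f ∈ O∩F} c_f·min{t, ρ(f)} + Σ_{a ∈ O∩A} c_a·ρ(a)·1[tρ(a) ≤ 1].

The same bound, with the same ρ and with A and F exchanged, holds for Explore(F,t).

*Proof.* By Lemma 4, all neighbours of a vertex outside O belong to O.

*Waste in step 4.* The vertices of W are non-isolated. Split W ∖ O into Y₁, where ρ ≥ 1/t, and Y₂, where ρ < 1/t. By (8),

c(Y₁) ≤ Σ_{f ∈ O∩F, ρ(f) ≤ t} ρ(f)c_f.

By (i), every neighbour of Y₂ has ρ > t. Lemma 7 gives

c(Y₂) ≤ Σ_{f ∈ O∩F, ρ(f) > t} t·c_f.

These two bounds add up to the first sum.

*Waste in step 5.* For R ⊆ F, put Δ(R) = t·c(R) − c(N(R)). Let S and G be those of the last round. By G ⊆ H, the choice of S, and (6),

Δ(R) ≤ t·c(R) − c(N_G(R)) ≤ t·c(S) − c(N_G(S)) = Δ(S).

So S is optimal for the whole graph H, although the algorithm may have seen only part of it.

Let S₀ = {f ∈ F : ρ(f) < t}. By (i), every vertex of N(S₀) has ρ > 1/t. Applying (8) to N(S₀) gives c(N(S₀)) ≤ Σ_{f ∈ S₀} ρ(f)c_f. Together with (7), this yields

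Σ_{f ∈ S₀} (t − ρ(f))c_f ≤ Δ(S₀) ≤ Δ(S) ≤ Σ_{f ∈ S} (t − ρ(f))c_f.

The term (t − ρ(f))c_f is positive exactly for f ∈ S₀. Hence S₀ ⊆ S.

Every f ∈ F ∖ S therefore has ρ(f) ≥ t, and in particular is non-isolated. Applying (8) to F ∖ (S ∪ O) bounds its cost by the second sum.

All properties used are symmetric in A and F, which proves the last statement. ∎

### Proof of Theorem 1

Average Proposition 9 over the coin and over t. The expected waste is at most

½ Σ_{x ∈ O∩(A∪F)} c_x ψ(ρ(x)), where ψ(r) = E[min{t,r}] + r·Pr[tr ≤ 1].

We show that ψ(r) ≤ 2/√e for all r ≥ 0. The variable t lies in [1/√e, √e], and Pr[t ≤ e^{y−1/2}] = y² for 0 ≤ y ≤ 1.

- **Case r ≤ 1/√e.** Then ψ(r) ≤ 2r ≤ 2/√e.

- **Case r = e^{y−1/2} with 0 ≤ y ≤ 1.** An antiderivative of (1 − z²)e^z is −(1 − z)²e^z. Hence

  E[min{t,r}] = e^{−1/2} + ∫₀^y (1 − z²)e^{z−1/2} dz = 2/√e − r(1 − y)².

  Since 1/r = e^{(1−y)−1/2}, we have Pr[tr ≤ 1] = (1 − y)². So ψ(r) = 2/√e.

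- **Case r > √e.** Then ψ(r) = E[t] = 2/√e, by the previous computation with y = 1.

The expected waste is therefore at most c(O)/√e. The expected total cost is at most (1 + 1/√e)·OPT. ∎

**Remark.** If we always run Explore(A,t), with t uniform on (0,√2], Proposition 9 recovers the ratio 1 + 1/√2 of [2]. The gain comes from mixing the two sides. Each element of O then pays the average of two different charges, and these are largest at different values of ρ.

## 6. Sorting and hypergraph orientation

For these problems the witness graph is known in advance, but it need not be bipartite. The threshold rounding in the next lemma adapts an idea of Derakhshan, Durvasula and Haghtalab [11] for stochastic vertex cover.

**Lemma 10.** Every graph with vertex costs c has a random vertex cover S such that E[c(S ∖ O)] ≤ c(O)/2 for every vertex cover O.

*Proof.* Define g(x) = 2x² on [0,½] and g(x) = 1 − 2(1 − x)² on [½,1]. We have

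(1 − x)g(x) ≤ x/2. (9)

For x ≤ ½, this follows from 4x(1 − x) ≤ 1. For x = 1 − d ≥ ½, it is equivalent to (d + 1)(2d − 1)² ≥ 0.

Let P be the convex hull of the incidence vectors of vertex covers. Choose x ∈ P minimizing Σ_i c_i ∫₀^{x_i} (g(z) + ½) dz. For every cover O, first-order optimality and (9) give

Σ_{i ∈ O} c_i(g(x_i) + ½) ≥ Σ_i c_i(g(x_i) + ½)x_i ≥ Σ_i c_i g(x_i).

Hence Σ_{i ∉ O} c_i g(x_i) ≤ c(O)/2.

It remains to construct a random cover with marginals g(x_i). Draw a cover K with marginals x, and independently draw θ uniformly from [½,1]. Put

S = {i : x_i > θ} ∪ {i ∈ K : x_i ≥ 1 − θ}.

Consider an edge ij, with i ∈ K. If i ∉ S, then x_j ≥ 1 − x_i > θ, so j ∈ S. Thus S is a cover.

If x_i ≤ ½, then Pr[i ∈ S] = x_i·2x_i. Otherwise Pr[i ∈ S] = x_i + (1 − x_i)(2x_i − 1). In both cases this equals g(x_i). ∎

### Proof of Theorem 2

We use the vertex cover framework of [5, 6] and include the argument. A hyperedge is *solved* if it has a vertex i with hi_Q(i) ≤ lo_Q(j) for all its other vertices j. Its *leader* is its vertex with ≺-smallest lo_Q. A hyperedge with a known leader is solved.

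Suppose the leader i is unknown and a certificate O omits it. Every other vertex j of the hyperedge has w_j > L_i. So O must certify i as the minimum, and lo_O(j) ≥ U_i for all these j. This has two consequences for an unknown leader i.

(a) If another vertex j of the hyperedge has hi_Q(j) ≺ U_i, then every certificate contains i.

(b) If another vertex j of the hyperedge is unknown and L_j < U_i, then every certificate contains i or j.

**Algorithm.** Query by rule (a) while possible. Form the graph Γ of all pairs in (b). Query a random cover of Γ given by Lemma 10. Finally, query by rule (a) while possible.

Every certificate covers Γ and contains all queries made by rule (a). So the expected cost is at most (3/2)·OPT.

**Correctness.** Consider a hyperedge whose leader i was unknown when Γ was formed. At that time i had the smallest hi_Q in the hyperedge. Suppose the final leader i′ is unknown.

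If i′ ≠ i, then at the end hi_Q(i) ⪯ U_i ≺ U_{i′}. Rule (a) would still apply, which is impossible.

So i′ = i, and all neighbours of i in Γ were queried. Every other unknown vertex j of the hyperedge thus has L_j ≥ U_i. Every known vertex j has w_j ≥ U_i, because (a) does not apply. The hyperedge is therefore solved.

**Running time for sorting.** Here Γ is an interval graph, so minimum-weight vertex cover is solvable in polynomial time. We need a point y ∈ P satisfying

Σ_i c_i y_i ≤ Σ_{i ∈ O} c_i(y_i + ½) for every cover O.

Such a point exists by Lemma 10. Both optimizing over P and separating these constraints are minimum-weight vertex cover problems. The ellipsoid method [12] therefore finds y, and writes it as a convex combination of covers, in polynomial time.

**Lower bound** (as in [5]). Take two unit-cost intervals (0,2) and (1,3). Choose the weights (3/2, 5/2) or (1/2, 3/2) with equal probability. In both cases OPT = 1. Whichever interval is queried first, a second query is needed with probability ½. By Yao's principle, no randomized algorithm has ratio below 3/2. ∎
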